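\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{clm}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\let\phi=\varphi
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[]{Critical density of transversal subgraphs in multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a graph $H$ on $r$ vertices, the density Tur\'an problem asks which edge density between the parts of an $r$-partite graph forces a transversal copy of $H$.
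We show that the critical density of $K_{m,n}$ is $1-1/(m+n-1)$, as conjectured by Csikv\'ari and Nagy, and that the critical density of $K_r$ is $1-1/(2r-O(\log r))$.
More generally, we solve the problem asymptotically for all graphs of large maximum degree: the star decomposition construction is always asymptotically optimal, although it is not always optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an $r$-partite graph with nonempty parts $V_1,\dots,V_r$, and let $H$ be a graph on $[r]$ with at least one edge.
A \emph{transversal $H$} in $G$ is a choice of vertices $v_i\in V_i$, $i\in[r]$, such that $v_iv_j\in E(G)$ whenever $ij\in E(H)$.
The \emph{density} of a pair of parts is $d(V_i,V_j):=e(V_i,V_j)/(|V_i||V_j|)$.

Tur\'an's theorem~\cite{Tur} can be carried over to multipartite graphs in several ways.
One may prescribe the part sizes and count all edges together, as Bollob\'as, Erd\H{o}s and Straus~\cite{BES} did for cliques and Han and Zhao~\cite{HZ} did for disjoint triangles.
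Here the part sizes are arbitrary, and each pair of parts is constrained separately.
The \emph{critical density} $d(H)$ is the supremum of all $d$ for which some $G$ satisfies $d(V_i,V_j)\ge d$ for every $ij\in E(H)$ and has no transversal $H$.

\begin{problem}[\cite{Nagy,CN}]\label{pro}
Determine $d(H)$.
\end{problem}

Bondy, Shen, Thomass\'e and Thomassen~\cite{BSTT} proved that $d(K_3)=(\sqrt5-1)/2$; see \cite{BJT,FX} for the number of triangles in tripartite graphs.
Nagy~\cite{Nagy} solved Problem~\ref{pro} for trees and cycles, and Csikv\'ari and Nagy~\cite{CN} gave bounds for all graphs.

To state these bounds, let $\mathcal M_r$ be the set of symmetric nonnegative $r\times r$ matrices with zero diagonal.
Given $\eps\in\mathcal M_r$, a linear ordering $\prec$ of $[r]$ and $a>0$, define successively
\begin{equation}\label{eq:rec}
a_i:=a-\sum_{j\prec i}\frac{\eps_{ij}}{a_j},
\end{equation}
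stopping if a nonpositive term appears.
We call $a$ \emph{feasible} for $\prec$ if all the $a_i$ are positive.
Each $a_i$ increases with $a$, so every number above a feasible one is feasible.
Let $s(\eps)$ be the infimum of the numbers that are feasible for all orderings, and note that $s(\lambda\eps)=\sqrt\lambda\,s(\eps)$.
Put $s(H):=s(A_H)$, where $A_H$ is the adjacency matrix of $H$.
In the language of~\cite{CN}, $s(H)$ is the largest spectral radius of a monotone-path tree of $H$.

\begin{thm}[\cite{CN}]\label{thm:CN}
If $t(H)$ is the largest root of the matching polynomial of $H$, then
\[
1-\frac1{s(H)^2}\le d(H)\le1-\frac1{t(H)^2}.
\]
\end{thm}

The lower bound comes from the \emph{star decomposition} described below.
The assertion that it is always exact is the Uniform Star Decomposition Conjecture of~\cite{CN}.
Csikv\'ari and Nagy disproved its analogue for unequal densities, but expected the lower bound to be exact for complete and for complete bipartite graphs.

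\begin{conj}[\cite{CN}]\label{conj}
For all $m,n\ge1$, we have $d(K_{m,n})=1-\frac1{m+n-1}$.
\end{conj}

For both $K_{m,m}$ and $K_r$, the two estimates of $1-d(H)$ in Theorem~\ref{thm:CN} differ by a factor of $2+o(1)$.
To our knowledge this factor had not been reduced.
Results on independent transversals, applied to the missing edges, meet the same barrier.
Wanless and Wood~\cite{WW} showed that a transversal $K_r$ exists if the missing densities at each part sum to at most $1/4$, and Groenland, Kaiser, Treffers and Wales~\cite{GKTW} showed that $1/4$ cannot be increased.
The better constant of Glock and Sudakov~\cite{GS} and Kang and Kelly~\cite{KK} requires that every vertex misses only a small fraction of every other part, which fails in the star decomposition.

In this paper we prove Conjecture~\ref{conj} and remove the factor of $2$ for cliques.

\begin{thm}\label{thm:main}
If $H$ has $r$ vertices and clique number $\omega\ge2$, then
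\[
d(H)\le1-\frac{\omega}{2(\omega-1)(r-1)}.
\]
In particular, Conjecture~\ref{conj} holds, and for all $r\ge2$,
\[
2r-3-\log r\le\frac1{1-d(K_r)}\le2r-4+\frac2r.
\]
\end{thm}

We also solve Problem~\ref{pro} asymptotically for every graph of large maximum degree, even with unequal densities.
For $\eps\in\mathcal M_r$, call $G$ \emph{$\eps$-complete} if $d(V_i,V_j)\ge1-\eps_{ij}$ for all $i\ne j$.
When looking for a transversal $H$, we may add all edges between $V_i$ and $V_j$ for $ij\notin E(H)$.
Thus Problem~\ref{pro} concerns transversal copies of $K_r$ in $\eps$-complete graphs, where $\eps$ is a multiple of $A_H$.

\begin{thm}\label{thm:all}
Let $\eps\in\mathcal M_r$ have largest entry $\eps_0$.
If $s(\eps)<1-2\eps_0^{1/3}$, then every $\eps$-complete graph has a transversal $K_r$.
Consequently, every graph $H$ of maximum degree $\Delta\ge1$ satisfies
\[
\frac{1-4\Delta^{-1/3}}{s(H)^2}\le1-d(H)\le\frac1{s(H)^2}.
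\]
\end{thm}

Some error term is necessary: in the last section we give a counterexample to the Uniform Star Decomposition Conjecture.

The matching lower bounds in both theorems come from the star decomposition~\cite{Nagy,CN}, which shows that
\begin{equation}\label{eq:star}
\text{if $s(\eps)>1$, then some $\eps$-complete graph has no transversal $K_r$.}
\end{equation}
Indeed, take $a>1$ and an ordering for which $a$ is not feasible, and let $k$ be the first index with $a_k\le0$.
We build a vertex-weighted graph in which each part has total weight $a$.
For $i\prec k$, the part $V_i$ consists of a vertex $c_i$ of weight $a_i$ and, for each $j\prec i$ with $\eps_{ij}>0$, a vertex $v_{ij}$ of weight $\eps_{ij}/a_j$.
The part $V_k$ has only the vertices $v_{kj}$, with weights scaled down to total $a$, and each later part is a single vertex.
Join all pairs of vertices from different parts, except the pairs $v_{ij}c_j$.
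By induction, a transversal $K_r$ would contain $c_i$ for all $i\prec k$, which leaves no choice in $V_k$.
The weighted density of $(V_i,V_j)$ is at least $1-\eps_{ij}/a^2$.
Approximating the weights by rationals and blowing up the vertices gives~\eqref{eq:star}.

Theorems~\ref{thm:main} and~\ref{thm:all} follow from a single criterion.
Let $\Sigma:=\{u\in[0,1]^r:\sum_iu_i=1\}$, and for $\eps\in\mathcal M_r$ define
\begin{equation}\label{eq:Lambda}
\Lambda(\eps):=\sup_{u\in\Sigma,\ \gamma\in(0,\infty)^r}\ 2\sum_{i}\Big(\sum_{j}\frac{\gamma_i}{\gamma_i+\gamma_j}\,\eps_{ij}u_iu_j\Big)^{1/2}.
\end{equation}

\begin{thm}\label{thm:crit}
Let $r\ge2$ and $\eps\in\mathcal M_r$.
If $\Lambda(\eps)^2<r/(r-1)$, then every $\eps$-complete graph has a transversal $K_r$.
\end{thm}

The plan of the proof resembles that of Han and Zhao~\cite{HZ}, who use the \emph{progressive induction} of Simonovits~\cite{Sim}.
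They improve a bounded potential by a fixed amount at each step by deleting vertices of unfavourable degree, and they show that the degree conditions under which no step is available are contradictory.
We shift weight between vertices instead of deleting them, and we do so for an $(r-1)$-dimensional family of weightings at once.
When the degrees offer no improvement, the weighted graph of missing edges is regular on each part.
We show that this forces $r$ negative eigenvalues, which is enough room to move the whole family past the obstacle.

Three ingredients have earlier sources.
Sperner's lemma was brought to transversal problems by Aharoni and Haxell~\cite{AH}, and Aharoni, Berger and Meshulam~\cite{ABM} combined this approach with Laplacian eigenvalues.
Moving a family past critical points of large index is a classical device of Morse theory \cite[\S22]{Mil}; we prove the version that we need.
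Finally, Fact~\ref{fact} adapts the argument that the energy of a regular graph of positive degree is at least its order~\cite{Gut}.

\medskip
\noindent\textbf{Notation.}
We write $\|\cdot\|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix.
For a vector $y$, let $y^2$ be the vector with entries $y_v^2$.
The $k$-th smallest eigenvalue of a symmetric matrix $M$ is $\lambda_k(M)$.
Logarithms are natural, and $\log0=-\infty$.
A \emph{conflict} in an $r$-partite graph is a pair of nonadjacent vertices from different parts.

\section{Proof of Theorem~\ref{thm:crit}}

Fix an $\eps$-complete graph $G$ with vertex set $V$, and constants
\[
b:=\frac1{2r}\qquad\text{and}\qquad\max\{1,\Lambda(\eps)\}<c<\sqrt{r/(r-1)}.
\]
Let $\eta\in(0,1)$ be sufficiently small in terms of $G$ and $c$.
We write $o(1)$ for quantities that tend to zero as $\eta\to0$, uniformly in everything except $G$ and $c$.

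We first define the potential.
For a nonzero $x\in[0,\infty)^V$, let $|x|:=\sum_vx_v$ and $u_i(x):=\sum_{v\in V_i}x_v$.
Let $e_{ij}(x)$ be the sum of $x_vx_{v'}$ over all conflicts $vv'$ with $v\in V_i$ and $v'\in V_j$; in particular, $e_{ii}(x)=0$.
For $t\in(0,\infty)^r$, put
\[
w_{ij}:=\big(t_i^{-1/\eta}+t_j^{-1/\eta}\big)^{\eta}\qquad\text{and}\qquad
\pi_{ij}:=\frac{t_i^{-1/\eta}}{t_i^{-1/\eta}+t_j^{-1/\eta}}.
\]
Thus $w_{ij}$ is a smooth substitute for $1/\min\{t_i,t_j\}$, and
\begin{equation}\label{eq:w}
\pi_{ij}+\pi_{ji}=1,\qquad t_iw_{ij}=\pi_{ij}^{-\eta}\ge1,\qquad
\frac{\partial w_{ij}}{\partial t_i}=-\frac{\pi_{ij}w_{ij}}{t_i}\qquad(i\ne j).
\end{equation}
Define
\[
F(x,t):=\sum_it_i+\sum_{i<j}w_{ij}e_{ij}(x)+\eta^4|x|^2\sum_i\frac1{t_i},
\qquad N(x):=\min_tF(x,t),
\]
\[
\phi(x):=\frac{N(x)}{|x|}+\eta\sum_i\log\frac{u_i(x)}{|x|},\qquad\text{and}\qquad\Phi(y):=\phi(y^2).
\]
Each $w_{ij}$ is convex in $t$, being the $\ell_{1/\eta}$-norm of $(1/t_i,1/t_j)$.
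Hence $F(x,\cdot)$ has a positive definite Hessian.
It also tends to infinity when some $t_i$ tends to $0$ or $\infty$.
So the minimizer $t$ is unique, and by the implicit function theorem $\Phi$ is smooth on the open set $\Omega$ of all $y\in\R^V$ that do not vanish identically on any part.
Since $F(\lambda x,\lambda t)=\lambda F(x,t)$ for $\lambda>0$, both $\phi$ and $\Phi$ are invariant under scaling.

Suppose that $|x|=1$ and $t$ is the minimizer.
By~\eqref{eq:w}, the equation $\partial F/\partial t_i=0$ reads
\begin{equation}\label{eq:t}
t_i=\sum_j\pi_{ij}w_{ij}e_{ij}+\frac{\eta^4}{t_i},\qquad\text{that is,}\qquad
t_i^2=\sum_j\pi_{ij}^{1-\eta}e_{ij}+\eta^4.
\end{equation}
Summing the first form over $i$ gives $N(x)=2\sum_it_i$.
Moreover,
\begin{equation}\label{eq:N}
2\Big(\sum_{i<j}e_{ij}\Big)^{1/2}\le N(x)\le2r+1.
\end{equation}
The lower bound follows from $w_{ij}\ge1/\sum_kt_k$ and the AM--GM inequality, and the upper bound from evaluating $F$ at $t=(1,\dots,1)$.

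Let $\Sp$ be the unit sphere of $\R^V$.
By~\eqref{eq:N}, $\Phi$ is a continuous map from $\Sp$ to $[-\infty,\infty)$, and
\[
K:=\{y\in\Sp:\ b\le\Phi(y)\le c\}
\]
is a compact subset of $\Omega$.
A \emph{family} is a Lipschitz map $g:\Sigma\to\Sp$ such that $g(p)$ vanishes on $V_i$ whenever $p_i=0$.
Its potential is $\Phi(g):=\max_{p\in\Sigma}\Phi(g(p))$.
The inductive step is the following statement.

\begin{thm}\label{thm:key}
For every sufficiently small $\eta$ there is $\delta>0$ with the following property.
If $g$ is a family with $2b\le\Phi(g)\le c$, then there is a family $g'$ with $\Phi(g')\le\Phi(g)-\delta$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Suppose that $G$ has no transversal $K_r$.
We claim that every family $g$ has $\Phi(g)\ge2b$.
Consider the closed sets $C_i:=\{p\in\Sigma:u_i(g(p)^2)\ge1/r\}$.
Every $p\in\Sigma$ lies in some $C_i$ with $p_i>0$.
By the Knaster--Kuratowski--Mazurkiewicz form of Sperner's lemma, closed sets with this property have a common point $p$.
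Then $x:=g(p)^2$ has $u_i(x)=1/r$ for all $i$.
Choose one vertex from each part independently, taking $v$ with probability $rx_v$.
The chosen set always contains a conflict, so $r^2\sum_{i<j}e_{ij}(x)\ge1$.
By~\eqref{eq:N}, we get $\phi(x)\ge2/r-\eta r\log r\ge2b$, as claimed.

Now define a family $g_0$ by $g_0(p)_v:=p_i/(\|p\|\sqrt{|V_i|})$ for $v\in V_i$.
The vector $x=g_0(p)^2$ is constant on each part, so $e_{ij}\le\eps_{ij}u_iu_j$.
Since $\pi^{1-\eta}\le\pi+\eta$ for $\pi\in[0,1]$ and $\sum_je_{ij}\le1$, equation~\eqref{eq:t} gives
\[
t_i^2\le\sum_j\pi_{ij}\eps_{ij}u_iu_j+2\eta.
\]
Taking $\gamma_i=t_i^{-1/\eta}$ in~\eqref{eq:Lambda}, we obtain
\[
\phi(x)\le N(x)=2\sum_it_i\le\Lambda(\eps)+2r\sqrt{2\eta}\le c.
\]
Hence $\Phi(g_0)\le c$.
By the claim, Theorem~\ref{thm:key} can be applied indefinitely.
It yields families $g_1,g_2,\dots$ with $2b\le\Phi(g_k)\le c-k\delta$, which is absurd for large $k$.
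\end{proof}

It remains to prove Theorem~\ref{thm:key}.
We study the critical points of $\Phi$ in Section~\ref{sec:prep} and construct $g'$ in Section~\ref{sec:step}.

\subsection{Preparation}\label{sec:prep}

For a symmetric matrix $M$, let $\nu(M)$ be the sum of the absolute values of its negative eigenvalues.

\begin{fact}\label{fact}
Let $M$ be a real symmetric matrix, and let $\kappa>0$.
Suppose that a vector $y$ with positive entries satisfies $\sum_{v'}|M_{vv'}|y_{v'}=\kappa y_v$ for all $v$.
Then all eigenvalues of $M$ lie in $[-\kappa,\kappa]$, and
\[
\nu(M)\ge\frac12\Big(\frac{\|M\|^2}{\kappa}-\tr M\Big).
\]
\end{fact}

\begin{proof}
The matrix $(M_{vv'}y_{v'}/y_v)$ is similar to $M$ and its absolute row sums equal $\kappa$, which gives the first assertion.
Hence $\|M\|^2=\sum_k\lambda_k^2\le\kappa\sum_k|\lambda_k|=\kappa(2\nu(M)+\tr M)$.
\end{proof}

\begin{clm}\label{clm:index}
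If $\eta$ is sufficiently small, then $\lambda_r(\nabla^2\Phi(y))<0$ for every $y\in K$ with $\nabla\Phi(y)=0$.
\end{clm}

\begin{proof}
Changing signs of coordinates, we may assume that $y\ge0$.
Let $U$ be the support of $y$; it meets every part.
From now on all vectors are supported on $U$.
Put $x:=y^2$, let $t$ minimize $F(x,\cdot)$, and evaluate $u_i,e_{ij},w_{ij},\pi_{ij}$ at $(x,t)$.
Squaring is a diffeomorphism of $(0,\infty)^U$.
So $x$ is a critical point of $\phi$ on $(0,\infty)^U$, and it suffices to find an $r$-dimensional subspace of $\R^U$ on which $\nabla^2\phi(x)$ is negative definite.

Keeping $t$ fixed, define
\[
L(x'):=F(x',t)+\eta|x'|\sum_i\log\frac{u_i(x')}{|x'|}-\phi(x)|x'|.
\]
Then $L(x')\ge|x'|(\phi(x')-\phi(x))$, with equality at $x'=x$.
At $x$, the right-hand side has gradient zero and Hessian $\nabla^2\phi(x)$.
Therefore $\nabla L(x)=0$ and $\nabla^2\phi(x)\preceq\nabla^2L(x)$.

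\medskip
\noindent\textbf{Step 1. The degrees.}
For $v\in U\cap V_i$ and $v'\in U\cap V_j$, let $W_{vv'}:=w_{ij}$ if $vv'$ is a conflict, and $W_{vv'}:=0$ otherwise.
Put $\theta_i:=\eta/u_i$.
The equation $\nabla L(x)=0$ says that for all $i$ and all $v\in U\cap V_i$,
\begin{equation}\label{eq:deg}
(Wx)_v+\theta_i=\kappa,\qquad\text{where}\quad\kappa:=N(x)+\eta r-2\eta^4\sum_j\frac1{t_j}.
\end{equation}
By~\eqref{eq:t} we have $t_j\ge\eta^2$, so $\kappa=N(x)+o(1)$, and $\kappa$ is bounded by~\eqref{eq:N}.
By~\eqref{eq:deg} we have $\theta_i\le\kappa$, that is, $u_i\ge\eta/\kappa$.
Thus $\eta\sum_i\log u_i=o(1)$, and so $\kappa=\phi(x)+o(1)$.
As $y\in K$, we conclude that
\begin{equation}\label{eq:kappa}
b-o(1)\le\kappa\le c+o(1).
\end{equation}

\medskip
\noindent\textbf{Step 2. The Hessian.}
For $\xi\in\R^U$, write $\sigma_i:=\sum_{v\in U\cap V_i}\xi_v$ and $\sigma:=\sum_i\sigma_i$.
Differentiating twice gives
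\[
\xi^{\top}\nabla^2L(x)\,\xi=\xi^{\top}W\xi+2\eta^4\sigma^2\sum_i\frac1{t_i}-\eta\sum_i\Big(\frac{\sigma_i}{u_i}-\sigma\Big)^2.
\]
Let $y^{(i)}$ be the unit vector that equals $y/\sqrt{u_i}$ on $V_i$ and is zero elsewhere.
Substitute $\xi_v=y_vz_v$.
Then $|\sigma|\le\|z\|$ and
\[
\eta\Big(\frac{\sigma_i}{u_i}-\sigma\Big)^2=\Big(\sqrt{\theta_i}\,\langle y^{(i)},z\rangle-\sqrt\eta\,\sigma\Big)^2.
\]
Since $\theta_i\le\kappa$ is bounded, it follows that
\begin{equation}\label{eq:hess}
\xi^{\top}\nabla^2L(x)\,\xi=z^{\top}Mz+o(1)\|z\|^2,
\end{equation}
where
\[
M:=(y_vW_{vv'}y_{v'})_{v,v'\in U}-\sum_i\theta_i\,y^{(i)}(y^{(i)})^{\top}.
\]

\medskip
\noindent\textbf{Step 3. The eigenvalues.}
The first term of $M$ vanishes on the blocks $V_i\times V_i$, and the second vanishes outside them.
Hence, by~\eqref{eq:deg}, for $v\in U\cap V_i$ we have
\[
\sum_{v'}|M_{vv'}|y_{v'}=\big((Wx)_v+\theta_i\big)y_v=\kappa y_v.
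\]
Moreover, $\tr M=-\sum_i\theta_i$ and $\|M\|^2=2\sum_{i<j}w_{ij}^2e_{ij}+\sum_i\theta_i^2$.
Fact~\ref{fact}, together with $\theta_i\le\kappa$ and $\pi_{ij}+\pi_{ji}=1$, yields
\begin{equation}\label{eq:nu}
\frac{\nu(M)}{\kappa}\ge\sum_i\frac1{\kappa^2}\Big(\sum_j\pi_{ij}w_{ij}^2e_{ij}+\theta_i^2\Big).
\end{equation}
We show that each of the $r$ summands is at least $c^{-2}-o(1)$.

First assume that $t_i\ge\eta^{3/2}$.
By~\eqref{eq:w} and~\eqref{eq:t},
\[
\sum_j\pi_{ij}w_{ij}^2e_{ij}\ge\frac1{t_i}\sum_j\pi_{ij}w_{ij}e_{ij}=1-\frac{\eta^4}{t_i^2}\ge1-\eta,
\]
and we are done by~\eqref{eq:kappa}.

Second, assume that $t_i<\eta^{3/2}$.
If $t_j\ge t_i$, then $\pi_{ij}\ge1/2$, and~\eqref{eq:t} gives $w_{ij}e_{ij}\le2t_i$.
If $t_j<t_i$, then by symmetry $w_{ij}e_{ij}\le2t_j<2t_i$.
Multiplying~\eqref{eq:deg} by $x_v$ and summing over $v\in U\cap V_i$, we get
\[
u_i(\kappa-\theta_i)=\sum_jw_{ij}e_{ij}\le2r\eta^{3/2}.
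\]
Since $u_i\ge\eta/\kappa$, this gives $\theta_i/\kappa\ge1-2r\sqrt\eta$, and we are done because $c>1$.

Let $\beta:=(r/c^2-(r-1))/2$, which is positive by the choice of $c$.
For small $\eta$, inequality~\eqref{eq:nu} now gives $\nu(M)\ge(r-1+\beta)\kappa$.
No eigenvalue contributes more than $\kappa$ to $\nu(M)$.
So $M$ has at least $r$ negative eigenvalues, and $\lambda_r(M)\le-\beta\kappa/|V|$.
By~\eqref{eq:kappa}, this bound stays away from zero as $\eta\to0$.
Hence, by~\eqref{eq:hess}, $\nabla^2L(x)$ is negative definite on an $r$-dimensional subspace, and so is $\nabla^2\phi(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}\label{sec:step}

Fix $\eta$ as in Claim~\ref{clm:index}, and write $\lambda(y):=\lambda_r(\nabla^2\Phi(y))$.
The critical points of $\Phi$ in $K$ form a compact set, so there is $\rho>0$ such that $\lambda(y)\le-4\rho$ at all of them.
By compactness again, there is $\alpha>0$ such that
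\begin{equation}\label{eq:grad}
\|\nabla\Phi(y)\|^2\ge\alpha\qquad\text{for all $y\in K$ with $\lambda(y)\ge-3\rho$}.
\end{equation}
Choose a Lipschitz function $\chi:K\to[0,1]$ that equals $1$ where $\lambda\le-3\rho$ and equals $0$ where $\lambda\ge-2\rho$.
Choose a Lipschitz function $\psi:\Sp\to[0,1]$ that equals $1$ where $\Phi\ge3b/2$ and equals $0$ where $\Phi\le b$.

For $y\in K$, let $P(y)$ be obtained from $-\nabla^2\Phi(y)-\rho I$ by replacing its negative eigenvalues with zero.
This operation is the nearest-point projection onto the convex cone of positive semidefinite matrices, so $P$ is Lipschitz.
Every unit vector $z$ in the range of $P(y)$ satisfies
\begin{equation}\label{eq:neg}
z^{\top}\nabla^2\Phi(y)\,z\le-\rho.
\end{equation}

Now let $g$ be a family with $2b\le\Phi(g)\le c$, and consider the compact set
\[
Z:=\{p\in\Sigma:\ g(p)\in K\text{ and }\lambda(g(p))\le-2\rho\}.
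\]
For $p\in g^{-1}(K)$, write $P_p:=P(g(p))$ and $\nabla_p:=\nabla\Phi(g(p))$.
The next claim is where we use that $\Sigma$ has dimension less than $r$.

\begin{clm}\label{clm:generic}
Almost every $q$ in the unit ball of $\R^V$ satisfies $P_p(q-\nabla_p)\ne0$ for all $p\in Z$.
\end{clm}

\begin{proof}
In this proof the implied constants may depend on $g$.
For small $\ell>0$, split $Z$ into $O(\ell^{-(r-1)})$ sets of diameter at most $\ell$.
Let $p_0$ be a fixed point of one of these sets.
If $\|q\|\le1$ and $P_p(q-\nabla_p)=0$ for some $p$ in the same set, then $\|P_{p_0}(q-\nabla_{p_0})\|=O(\ell)$, since all maps involved are Lipschitz.
The matrix $P_{p_0}$ has at least $r$ eigenvalues that are at least $\rho$, so these $q$ lie in a set of volume $O(\ell^r)$.
Thus all exceptional $q$ lie in a set of volume $O(\ell)$.
Now let $\ell\to0$.
\end{proof}

Let $h\in(0,1)$ be a small constant, independent of $g$.
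Take $q$ as in Claim~\ref{clm:generic} with $\|q\|\le h^2$, and define
\[
\hat z_p:=\frac{P_p(q-\nabla_p)}{\|P_p(q-\nabla_p)\|}\qquad(p\in Z).
\]
As $Z$ is compact, the denominator is bounded away from zero, so $\hat z$ is Lipschitz.
Since $P_p$ is positive semidefinite,
\begin{equation}\label{eq:first}
\langle\nabla_p,\hat z_p\rangle=\langle q,\hat z_p\rangle-\langle q-\nabla_p,\hat z_p\rangle\le\|q\|\le h^2.
\end{equation}
For $p\in g^{-1}(K)$, put $\chi_p:=\chi(g(p))$, which is zero outside $Z$, and let
\[
z_p:=\chi_p\hat z_p-(1-\chi_p)\nabla_p,\qquad
g'(p):=\frac{g(p)+h\psi(g(p))z_p}{\|g(p)+h\psi(g(p))z_p\|}.
\]
For all other $p$ we have $\psi(g(p))=0$, and we put $g'(p):=g(p)$.
The vectors $z_p$ are bounded independently of $g$.
Hence, for small $h$, the map $g'$ is well defined, and it is Lipschitz because $\chi$ and $\psi$ vanish wherever the vectors they multiply are undefined.
On the boundary of $\Sigma$ we have $\Phi(g(p))=-\infty$, and so $g'(p)=g(p)$.
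Therefore $g'$ is a family.

The derivatives of $\Phi$ of order at most three are bounded on a neighbourhood of $K$.
So the implied constants below do not depend on $g$, $p$ or $h$.

\medskip
\noindent\textbf{Case 1. $\Phi(g(p))\le3b/2$.}
For small $h$ we have
\[
\Phi(g'(p))\le3b/2+O(h)\le7b/4\le\Phi(g)-b/4.
\]

\noindent\textbf{Case 2. $\Phi(g(p))>3b/2$.}
Here $\psi(g(p))=1$.
By~\eqref{eq:grad} and~\eqref{eq:first}, we have $\langle\nabla_p,z_p\rangle\le h^2-(1-\chi_p)\alpha$.
We also have
\[
z_p^{\top}\nabla^2\Phi(g(p))\,z_p\le-\rho+O(1-\chi_p).
\]
This is trivial if $\chi_p=0$, and otherwise it follows from~\eqref{eq:neg} because $z_p=\hat z_p+O(1-\chi_p)$.
Scale invariance and Taylor's theorem now give, for small $h$,
\[
\Phi(g'(p))-\Phi(g(p))\le-(1-\chi_p)\big(\alpha h-O(h^2)\big)-\frac{\rho h^2}2+O(h^3)\le-\frac{\rho h^2}4.
\]

Thus Theorem~\ref{thm:key} holds with $\delta:=\min\{b,\rho h^2\}/4$.\qed

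\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:all}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Motzkin--Straus theorem~\cite{MS} states that
\[
\max_{u\in\Sigma}\sum_{ij\in E(H)}u_iu_j=\frac12\Big(1-\frac1\omega\Big).
\]
Applying the Cauchy--Schwarz inequality to~\eqref{eq:Lambda}, we get
\[
\Lambda(\eps_0A_H)^2\le4r\eps_0\max_{u\in\Sigma}\sum_{ij\in E(H)}u_iu_j=2r\eps_0\Big(1-\frac1\omega\Big).
\]
This is less than $r/(r-1)$ when $\eps_0<\omega/(2(\omega-1)(r-1))$.
So Theorem~\ref{thm:crit} gives the upper bound on $d(H)$.
For the lower bounds we use $d(H)\ge1-1/s(H)^2$, which follows from~\eqref{eq:star}.

Order $K_{m,n}$ by listing $m-1$ vertices of the first class, then the second class, and then the remaining vertex.
If $a$ is feasible for this ordering, then
\[
a-\frac{m-1}a>0\qquad\text{and}\qquad a-\frac n{a-(m-1)/a}>0,
\]
so $a^2>m+n-1$.
Hence $s(K_{m,n})^2\ge m+n-1$, which matches the upper bound with $\omega=2$ and $r=m+n$.

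Finally, let $s_r:=s(K_r)$ and $s_1:=0$.
A number $a$ is feasible for $K_r$ if and only if $a-1/a$ is positive and feasible for $K_{r-1}$.
Thus $s_r-1/s_r=s_{r-1}$, and so $s_r^2=s_{r-1}^2+2-s_r^{-2}$.
As $s_k\ge1$ for $k\ge2$, we first get $s_k^2\ge k-1$, and then
\[
s_r^2\ge2(r-1)-\sum_{k=2}^r\frac1{k-1}\ge2r-3-\log r.\qedhere
\]
\end{proof}

For Theorem~\ref{thm:all} we compare $\Lambda$ with $s$ by running~\eqref{eq:rec} in a random order.

\begin{lem}\label{lem:order}
Let $\eps\in\mathcal M_r$ have largest entry $\eps_0$, and let $h>\sqrt{\eps_0}$.
Then
\[
\sqrt{1-\eps_0/h^2}\;\Lambda(\eps)\le s(\eps)+h.
\]
\end{lem}

\begin{proof}
Write $s:=s(\eps)$ and $\theta:=1-\eps_0/h^2$.
Fix an ordering, and regard $a_j$ in~\eqref{eq:rec} as a function of $a\in(s,\infty)$.
By induction along the ordering, $a_j$ is positive and concave, and $a_j(a)-a$ is nondecreasing.
In particular, $a_j(s+h)\ge h$.

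For $i\in[r]$, let $a_j^{(i)}$ be the corresponding functions for the ordering in which $i$ is moved to the end.
At $a=s+h$, the index $i$ contributes at most $\eps_0/h$ to any sum in~\eqref{eq:rec}, and $s+h-\eps_0/h=s+\theta h$.
Another induction along the ordering, followed by concavity and positivity, gives
\begin{equation}\label{eq:cav}
a_j(s+h)\ge a_j^{(i)}(s+\theta h)\ge\theta\,a_j^{(i)}(s+h)\qquad(j\ne i).
\end{equation}
From now on $a:=s+h$, and all these functions are evaluated at $a$.

Fix $u\in\Sigma$ and $\gamma\in(0,\infty)^r$.
Let $\mu_j$ be the exponential distribution with rate $\gamma_j$, and put
\[
R_j(\tau):=\sum_i\eps_{ij}u_i\exp(-\gamma_i\tau),\qquad
\bar R_j:=\int R_j\,d\mu_j=\sum_i\frac{\gamma_j}{\gamma_i+\gamma_j}\,\eps_{ij}u_i.
\]
Let $\nu_j$ be the probability measure with $d\nu_j=(R_j/\bar R_j)\,d\mu_j$ if $\bar R_j>0$, and let $\nu_j:=\mu_j$ otherwise.
Choose independent times $\tau_j$ with laws $\nu_j$, and order $[r]$ by increasing time.
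Put $f_j(\tau):=\E[1/a_j\mid\tau_j=\tau]$.

If $\tau_j<\tau_i$, then $a_j=a_j^{(i)}$, and $a_j^{(i)}$ does not depend on $\tau_i$.
So conditioning~\eqref{eq:rec} on $\tau_i=\tau$ gives
\begin{align*}
a&=\E[a_i\mid\tau_i=\tau]+\sum_{j\ne i}\eps_{ij}\,\E\big[\mathbf 1_{\{\tau_j<\tau\}}/a_j^{(i)}\big]\\
&\ge\frac1{f_i(\tau)}+\theta\sum_j\eps_{ij}\int_0^\tau f_j\,d\nu_j,
\end{align*}
by Jensen's inequality and~\eqref{eq:cav}.
Integrate this against $u_i\,d\mu_i(\tau)$ and sum over $i$.
By Fubini's theorem and the AM--GM inequality,
\begin{align*}
a&\ge\sum_j\Big(\int\frac{u_j}{f_j}\,d\mu_j+\theta\int f_jR_j\,d\nu_j\Big)
\ge\sum_{j:\,\bar R_j>0}\int\Big(\frac{u_j}{f_j}+\frac{\theta f_jR_j^2}{\bar R_j}\Big)d\mu_j\\
&\ge\sum_{j:\,\bar R_j>0}2\sqrt{\theta u_j/\bar R_j}\int R_j\,d\mu_j
=\sqrt\theta\cdot2\sum_j\sqrt{u_j\bar R_j}.
\end{align*}
Taking the supremum over $u$ and $\gamma$ gives $a\ge\sqrt\theta\,\Lambda(\eps)$.
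\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Suppose that some $\eps$-complete graph has no transversal $K_r$.
Then $\eps_0>0$, and we must show that $s(\eps)\ge1-2\eps_0^{1/3}$.
We may assume that $\eps_0<1$.
Theorem~\ref{thm:crit} gives $\Lambda(\eps)\ge1$.
Lemma~\ref{lem:order} with $h:=\eps_0^{1/3}$ now yields $s(\eps)\ge\sqrt{1-h}-h\ge1-2h$, as required.

In the second assertion, the upper bound follows from~\eqref{eq:star}.
For the lower bound, note that $s(H)^2\ge\Delta$.
Indeed, $a_j\le a$ for all $j$, so a vertex $i$ of degree $\Delta$ placed last has $a_i\le a-\Delta/a$.
Suppose that some $\eps_0A_H$-complete graph has no transversal $K_r$, where $\eps_0\le1/s(H)^2\le1/\Delta$.
By the first assertion, $\sqrt{\eps_0}\,s(H)\ge1-2\Delta^{-1/3}$.
This implies that $\eps_0s(H)^2\ge1-4\Delta^{-1/3}$.
\end{proof}

\section{Concluding remarks}

By Theorem~\ref{thm:all}, the Uniform Star Decomposition Conjecture holds asymptotically.
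It does not hold exactly.
The following example uses the weighted bow-tie construction of Csikv\'ari and Nagy~\cite{CN}, with pendant vertices added to make all densities equal.

\begin{prop}
Let $H$ consist of two triangles that share one vertex, with ten leaves attached to each of the four other vertices.
Then $d(H)\ge15/16>1-1/s(H)^2$.
\end{prop}

\begin{proof}
Call the shared vertex the \emph{centre} and its four neighbours \emph{outer}.
Take parts of size $16$, and split the central part into two halves, one for each triangle.
In each outer part, match ten vertices with the ten attached leaf parts, and put each of them in conflict with the whole of its leaf part.
Put four further vertices in conflict with the half of the central part that belongs to their triangle.
Put the last four vertices in conflict with the last four vertices of the other outer part of that triangle.
Each edge of $H$ receives exactly $16$ conflicts.
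A vertex chosen in the central part forces both outer parts of its triangle into their last four vertices.
Hence there is no transversal $H$, and $d(H)\ge15/16$.

We now show that $a=4$ is feasible for every ordering; by continuity, this gives $s(H)<4$.
First assume that all leaves come first.
They reduce the value of each outer vertex to $3/2$.
The outer vertices of a triangle that precede the centre have values $3/2$ and $5/6$, in this order.
So each triangle reduces the value $a_*$ of the centre by $0$, $2/3$ or $28/15$, and $a_*>0$.
If exactly one outer vertex of a triangle follows the centre, then $a_*\ge22/15$, and this vertex has value at least $5/6-15/22>0$.
If both follow the centre, then $a_*>2$, and their values exceed $1$ and $0$, respectively.

Finally, compare an arbitrary ordering with the one obtained by moving all leaves to the front.
By induction, every non-leaf has a value at least as large in the original ordering, and larger by at least $1/4$ if it precedes one of its leaves.
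Such a leaf therefore has a positive value as well.
\end{proof}

We have not determined $d(K_r)$ exactly for $r\ge4$.
For instance, Theorem~\ref{thm:main} and the star decomposition give $0.772<d(K_4)\le7/9<0.778$, while the upper bound of Theorem~\ref{thm:CN} exceeds $0.816$.
The conjecture that $d(K_r)=1-1/s(K_r)^2$ remains open, and the gap left in $1/(1-d(K_r))$ is at most $\log r$.
Theorem~\ref{thm:crit} cannot close it alone, since for triangles it gives $5/8$ rather than $(\sqrt5-1)/2$.

We also do not know the true order of the error term in Theorem~\ref{thm:all}.
Is $1/(1-d(H))-s(H)^2$ bounded by an absolute constant?

\end{document}
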